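\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}_2}
\def\A{\mathcal{A}}
\def\e{\varepsilon}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tors}{Tors}
\newenvironment{pf}{\par\noindent{\bf Proof: }}{\hfill$\Box$\vskip 0.1in}

\begin{document}

\begin{center}
{\LARGE Flat gerbes and the K-theory of Joyce's $G_2$-manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

String theory predicts that topologically distinct smoothings of one orbifold can define the same physical theory. For Calabi-Yau orbifolds this prediction has been tested in many ways. For holonomy $G_2$ much less is known, and the evidence began with a single family of examples. In this article we compute the twisted K-theory of that family. For almost all of its members, the answer differs from that of the orbifold.

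Recall that Joyce \cite{J1}, \cite{J2} found an orbifold $T^7/\Z_2^3$ in which eight components of the singular locus can each be resolved in two ways. The resulting $256$ manifolds have holonomy $G_2$, and their Betti numbers take the nine values
$$(b_2,b_3)=(16-k,\,39+k),\qquad 0\leq k\leq 8.$$
Shatashvili and Vafa \cite{SV} observed that the sigma model sees only the sum $b_2+b_3$. As an instance of their generalized mirror conjecture, they proposed that these resolutions all lie in the moduli space of the orbifold conformal field theory. Such a proposal has to pass two topological tests. (1) The sums $b_2+b_3$ must agree, as they do. (2) The groups of D-brane charges must agree. These groups are the K-groups twisted by the flat B-field \cite{W}, and a mirror map is allowed to exchange $K^0$ and $K^1$. The second test is sensitive to torsion. For Calabi-Yau threefolds, torsion was used in this way by Batyrev and Kreuzer \cite{BK}.

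Much of the earlier work concerns the orbifold side. Acharya \cite{Ac} studied T-duality in the presence of Vafa's discrete torsion \cite{V}. Gaberdiel and Kaste \cite{GK} recovered all nine pairs of Betti numbers by choosing a sign independently at each singular component, and they proposed a mirror map $k\leftrightarrow 8-k$. Recently Boyle Smith and Tachikawa \cite{BT} required the signs to come from a flat gerbe, and found that only $k=0,4,8$ remain. See also \cite{ALP} for an obstruction to independent signs. These results do not decide the fate of the other six values. Since $b_2$ alone is not an invariant of the theory, the corresponding manifolds could still lie elsewhere in the moduli space of a twisted orbifold.

We carry out the second test completely, for all $256$ resolutions and all flat B-fields (Theorem \ref{T:K}). The K-groups always have total rank $112$, but the order of their torsion varies between $1$ and $2^{14}$. The comparison with the orbifold is Theorem \ref{T:main}. Only two resolutions, those with $k=0$ and $k=8$, can have the K-theory of the orbifold, with or without discrete torsion. Thus the proposal of Shatashvili and Vafa fails the test for the other $254$. If arbitrary flat gerbes are allowed on the orbifold, the resolutions with $k=1,2,6,7$ still fail. On the other hand, the symmetry $k\leftrightarrow 8-k$ passes the test. As a by-product, we find that Joyce's family contains at least nineteen homotopy types.

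Our theorems are statements in topology. Their interpretation in conformal field theory rests on the physical principle that the charge groups are the twisted K-groups and are constant along the moduli space. We do not claim that an isomorphism of K-groups implies an equivalence of theories.

The bridge between the orbifold and its resolutions is the holonomy of the gerbe. It is a double cover of the singular locus, and a resolution also determines such a cover. When the two covers agree, we prove a McKay correspondence in twisted K-theory (Theorem \ref{T:mckay}). This part is not special to holonomy $G_2$.

Section 2 reviews the resolutions. Section 3 treats flat gerbes and their holonomy, and section 4 proves the McKay correspondence. The last section contains the computation.

\section{A review of Joyce's manifolds}

\subsection{Resolutions of $A_1$-singularities}

Let $X$ be a closed oriented manifold with an orientation-preserving smooth action of a finite group $G$. We assume that every stabilizer has order at most $2$, and that the set $F$ of points with nontrivial stabilizer has codimension $4$. Then $L=F/G$ is a closed manifold, and $X/G$ looks like $\R^4/\pm1$ transversally to $L$. Let $\nu$ be the normal bundle of $F$.

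\begin{defn}
A resolution datum is a $G$-invariant unordered pair $\pm J$ of complex structures on the fibers of $\nu$, varying smoothly along $F$. The choices of sign form a double cover of $L$. We denote its class by $z\in H^1(L;\F)$.
\end{defn}

The structures $J$ and $-J$ have the same complex lines. Hence we can form the complex blow-up $p:\widehat X\rightarrow X$ along $F$. Its exceptional divisor $\widehat F$ has codimension $2$ and is the set of points with nontrivial stabilizer. Therefore $M=\widehat X/G$ is a manifold. We write
$$q:\widehat X\rightarrow M,\qquad E=\widehat F/G,\qquad M^\circ=M\setminus E=(X\setminus F)/G.$$
Transversally to $L$, the manifold $M$ is the minimal resolution of $\C^2/\pm1$. The map $E\rightarrow L$ is an $S^2$-bundle. The orientation characters of its fibers and of the normal bundle of $E$ are both equal to $z$. This is the topological construction underlying \cite{J2} and \cite{JK}.

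The map $M\rightarrow X/G$ has degree one, and its target is a rational homology manifold. Together with excision, this gives an exact sequence
\begin{equation}\label{E:rational}
0\rightarrow H_{*-2}(L;\Q_z)\rightarrow H_*(M;\Q)\rightarrow H_*(X/G;\Q)\rightarrow 0.
\end{equation}
Here $\Q_z$ is the local system of $z$, and the first map sends a cycle to its preimage in $E$.

\subsection{Joyce's orbifold}

Let $T=\R^7/\Z^7$, and let $\Gamma\cong\Z_2^3$ be generated by
\begin{align*}
\alpha(x)&=(x_1,\,x_2,\,x_3,\,-x_4,\,-x_5,\,-x_6,\,-x_7),\\
\beta(x)&=(x_1,\,-x_2,\,-x_3,\,x_4,\,x_5,\,\tfrac12-x_6,\,-x_7),\\
\gamma(x)&=(-x_1,\,x_2,\,-x_3,\,x_4,\,-x_5,\,x_6,\,\tfrac12-x_7).
\end{align*}
The only nontrivial elements with fixed points are $\alpha,\beta,\gamma$. If $x_i\in\{0,\frac12\}$, we put $v_i=2x_i\in\F$. The singular locus $L$ has sixteen components:
\begin{itemize}
\item four $3$-tori fixed by $\alpha$, labelled by $(v_4,v_5)$;
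\item four $3$-tori fixed by $\beta$, labelled by $(v_2,v_3)$;
\item eight manifolds $L_v=T^3/\langle\alpha\beta\rangle$ fixed by $\gamma$, labelled by $v=(v_1,v_3,v_5)\in\F^3$.
\end{itemize}
In the last case $\alpha\beta$ acts by $(x_2,x_4,x_6)\mapsto(-x_2,-x_4,x_6+\frac12)$. Let $s\in H^1(L_v;\F)$ be the class of the double cover $T^3\rightarrow L_v$.

We specify $\pm J$ by its K\"ahler form. On the $\alpha$-tori we take $dx_{45}+dx_{67}$, and on the $\beta$-tori we take $dx_{23}+dx_{67}$. On $L_v$ there are two choices. The form $dx_{17}+dx_{35}$ is preserved by $\alpha\beta$, while $dx_{13}+dx_{57}$ is reversed. Given a function $\e:\F^3\rightarrow\F$, we make the first choice where $\e(v)=0$ and the second where $\e(v)=1$. This defines a manifold $M_\e$. Its class $z=z_\e$ is zero on the eight tori and equals $\e(v)s$ on $L_v$. We put
$$S=\{v\,|\,\e(v)=1\},\qquad k=|S|.$$

\begin{thm}[Joyce, {\cite[\S 12.3]{J2}}]
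Each $M_\e$ is simply connected and admits metrics with holonomy $G_2$. In particular, it is spin. Its Betti numbers are $b_2=16-k$ and $b_3=39+k$.
\end{thm}

Our answers will depend on the position of $S$ in the cube $\F^3$. Let $\A=\langle 1,v_1,v_3,v_5\rangle$ be the space of affine functions. For $i=1,3,5$, let $\A_i\subset\A$ consist of the functions independent of $v_i$. For a subset $Y\subset\F^3$, let $r(Y)$ and $r_i(Y)$ be the dimensions of the restrictions of $\A$ and $\A_i$ to $Y$. We define
\begin{equation}\label{E:mn}
m=3+k-r(S)-r_1(\F^3\setminus S),\qquad n=12-2r_3(S)-2r_5(S).
\end{equation}

\section{Flat gerbes and their holonomy}

\subsection{Holonomy along the singular locus}

Let $X$ and $G$ be as in section 2.1. A {\em flat gerbe} on the orbifold $[X/G]$ is a class $\tau\in H^2_G(X;U(1))$, where $U(1)$ is discrete. We call $\tau$ a {\em discrete torsion} if it comes from $H^2(G;U(1))$. The Bockstein of $\tau$ is a torsion class in $H^3_G(X;\Z)$, and we write $K^*_G(X,\tau)$ for the equivariant K-theory twisted by it. A class $y\in H^2_G(X;\F)$ defines a flat gerbe $(-1)^y$, which is trivial if $y$ is a square.

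The Borel construction of $F$ fibers over $L$ with fiber $B\Z_2$. We have $H^1(\Z_2;U(1))=\Z_2$ and $H^2(\Z_2;U(1))=0$. Hence restriction to $F$, followed by the edge map of the Leray spectral sequence, gives a homomorphism
$$\hol:H^2_G(X;U(1))\rightarrow H^1(L;\F).$$
A loop in $L$ and the generator of the stabilizer span a torus in the orbifold, and $\hol(\tau)$ records the holonomy of $\tau$ on this torus. It is the monodromy of the holonomy line bundle on the twisted sector studied in \cite{LU}, \cite{PRY}.

Suppose that over a component $L_o$ of $L$ the Borel construction is a product $L_o\times B\Z_2$. Let $t$ generate $H^1(B\Z_2;\F)$. A class $y\in H^*_G(X;\F)$ restricts there to
\begin{equation}\label{E:expand}
y_0+y_1t+y_2t^2+\cdots,\qquad y_j\in H^*(L_o;\F).
\end{equation}
If $y$ has degree $2$, then $\hol((-1)^y)=y_1$ on $L_o$.

The holonomy determines the rank of the twisted K-theory. For a flat gerbe, the Chern character theorem of Tu and Xu \cite{TX} reads
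\begin{equation}\label{E:rank}
K^*_G(X,\tau)\otimes\C\cong H^*(X/G;\C)\oplus H^*(L;\C_{\hol(\tau)}).
\end{equation}

\subsection{Gerbes on Joyce's orbifold}

Let $a,b,c\in H^1(\Gamma;\F)$ be the basis dual to $\alpha,\beta,\gamma$. The group acts on $x_1,\dots,x_5$ through the characters
$$(\chi_1,\dots,\chi_5)=(c,\ b,\ b+c,\ a,\ a+c).$$
For $i\leq5$, let $u_i$ be the equivariant class dual to $\{x_i=\frac12\}$. We abbreviate $u_iu_j$ by $u_{ij}$, and similarly for longer products.

The $x_6$-circle is the unit circle in the sum of the real characters $a$ and $b$. The $x_7$-circle is the unit circle in the sum of the characters $a+b$ and $c$. Their Euler classes $ab$ and $(a+b)c$ form a regular sequence. Two Gysin sequences and the Leray-Hirsch theorem now give
$$R:=H^*_\Gamma(T;\F)=\F[a,b,c,u_1,\dots,u_5]/(ab,\ ac+bc,\ u_i^2+\chi_iu_i).$$
In degrees at most $3$, a basis consists of the squarefree monomials in the $u_i$ multiplied by one of
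$$1;\qquad a,\ b,\ c;\qquad a^2,\ b^2,\ c^2,\ ac;\qquad a^3,\ b^3,\ c^3,\ ac^2.$$
Thus $R^1,R^2,R^3$ have dimensions $8,29,64$.

The expansion (\ref{E:expand}) is available on every component of $L$. It is computed by the following substitutions.
\begin{itemize}
\item On an $\alpha$-torus: $a=t$, $b=c=0$, $u_4=v_4t$, $u_5=v_5t$. The squarefree monomials in $u_1,u_2,u_3$ form a basis of its cohomology.
\item On a $\beta$-torus: $b=t$, $a=c=0$, $u_2=v_2t$, $u_3=v_3t$. The squarefree monomials in $u_1,u_4,u_5$ form a basis.
\item On $L_v$: $a=b=s$, $c=t$, $u_1=v_1t$, $u_3=v_3(s+t)$, $u_5=v_5(s+t)$. The squarefree monomials in $s,u_2,u_4$ form a basis, and $s^2=0$.
\end{itemize}

\begin{lem}\label{L:two}
Let $W\subset R^2$ consist of the classes $y$ with $y_1=0$ on the eight tori and $y_1\in\{0,s\}$ on every $L_v$. Write $y_2=f(v)$ and $y_1=g(v)s$ on $L_v$. Then $y\mapsto(f,g)$ maps $W$ onto $\A\times\A_1$, with kernel of dimension $4$.
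\end{lem}

\begin{pf}
The condition on the $\alpha$-tori says that the coefficients of $u_ja$, $u_{j4}$, $u_{j5}$ vanish for $j=1,2,3$. The condition on the $\beta$-tori says that those of $u_jb$, $u_{j2}$, $u_{j3}$ vanish for $j=1,4,5$. Among the remaining monomials, $u_2c$, $u_{23}$, $u_4c$, $u_{45}$ contribute $u_2$, $v_3u_2$, $u_4$, $v_5u_4$ to $y_1$ on $L_v$. So their coefficients vanish too. Eleven monomials are left. Four of them, $a^2,b^2,u_2b,u_4a$, have $f=g=0$. The others are listed below.
$$\begin{array}{c|ccccccc}
 & c^2 & u_1c & u_3c & u_5c & ac & u_3b & u_5a\\ \hline
f & 1 & v_1 & v_3 & v_5 & 0 & 0 & 0\\
g & 0 & 0 & v_3 & v_5 & 1 & v_3 & v_5
\end{array}$$
These pairs form a basis of $\A\times\A_1$.
\end{pf}

Every $M_\e$ has total Betti number $112$. We can now find the gerbes whose K-theory has this rank. The outcome agrees with the three pairs of Betti numbers found in \cite{BT}.

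\begin{prop}\label{P:gerbes}
For each $\e\in\A_1$ there is a unique flat gerbe $\tau_\e$ on $[T/\Gamma]$ with holonomy $z_\e$. These eight gerbes are exactly those for which $K^*_\Gamma(T,\tau)$ has rank $112$. The gerbe $\tau_\e$ is a discrete torsion if and only if $\e$ is constant.
\end{prop}

\begin{pf}
The seven characters of $\Gamma$ on $H_1(T)$ are distinct. Hence $H_2(T;\Z[\frac12])$ has no coinvariants, and $H^2_\Gamma(T;U(1))$ is a finite $2$-group. Its $2$-torsion subgroup consists of the gerbes $(-1)^y$. By Lemma \ref{L:two}, the classes $y$ with trivial holonomy form a space of dimension $8$. This space contains the eight independent squares $a^2,b^2,c^2,u_i^2$, so it consists of squares. Thus $\hol$ is injective on the $2$-torsion, and therefore injective. In particular, every flat gerbe has the form $(-1)^y$.

Next we use (\ref{E:rank}). The first summand has dimension $16$. A torus contributes $8$ if the holonomy on it is trivial, and $0$ otherwise. The component $L_v$ contributes $4$ if the holonomy is $0$ or $s$. Otherwise the holonomy is nontrivial on the double cover $T^3$, and $L_v$ contributes $0$. So the rank is $112$ precisely when $y\in W$. By Lemma \ref{L:two}, the holonomies which then occur are the $z_\e$ with $\e\in\A_1$.

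Finally, a discrete torsion is represented by a quadratic polynomial in $a,b,c$. For such a class $g$ is constant, and $ac$ gives $g=1$.
\end{pf}

\section{Twisted K-theory of a resolution}

We return to the general setting of section 2.1. We use the standard properties of twisted equivariant K-theory \cite[\S 3]{FHT}: pull-back, the Mayer-Vietoris sequence, and push-forward. Let
$$w=w_2(T\widehat X)+p^*w_2(TX)\in H^2_G(\widehat X;\F).$$
The Bockstein of $(-1)^w$ is the obstruction to a K-orientation of $p$. Hence there is a push-forward
$$p_!:K^*_G(\widehat X,\,p^*\tau\cdot(-1)^w)\rightarrow K^*_G(X,\tau).$$
Since $p$ is proper, $p_!$ is defined over every invariant open subset of $X$ and is compatible with Mayer-Vietoris sequences. The question is whether the gerbe on the left descends to $M$. This is decided by its holonomy.

\begin{lem}\label{L:descend}
If $\hol(\tau)=z$, then $p^*\tau\cdot(-1)^w=q^*B$ for some flat gerbe $B$ on $M$. Any such $B$ agrees with $\tau$ on $M^\circ$.
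\end{lem}

\begin{pf}
The Borel construction of $\widehat X$ maps to $M$. The fibers are $B\Z_2$ over $E$ and are contractible elsewhere. The Leray spectral sequence gives an exact sequence
$$H^2(M;U(1))\stackrel{q^*}{\longrightarrow}H^2_G(\widehat X;U(1))\stackrel{\hol}{\longrightarrow}H^1(E;\F).$$
So it is enough to show that $(-1)^w$ has holonomy $z$ along $E$.

A loop in $E$ gives a map from $S^1\times B\Z_2$ to the Borel construction of $\widehat F$. An equivariant real vector bundle pulls back to $V^+\oplus(V^-\otimes\chi)$, where $\chi$ is the sign character and $V^\pm$ are bundles on $S^1$. If $V^-$ has even rank, the coefficient of $t$ in $w_2$ of this sum is $w_1(V^-)$. For $T\widehat X$, the bundle $V^-$ is the normal bundle of $\widehat F$, and $w_1(V^-)=z$. For $p^*TX$, it is $\nu$, which is orientable because $J$ and $-J$ give the same orientation of $\R^4$. This proves the first claim. The second holds because $p$ is a diffeomorphism over $X\setminus F$, so that $w$ vanishes there.
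\end{pf}

\begin{thm}\label{T:mckay}
Suppose that $\hol(\tau)=z$, and let $B$ be as in Lemma \ref{L:descend}. Then
$$p_!\,q^*:K^*(M,B)\rightarrow K^*_G(X,\tau)$$
is an isomorphism.
\end{thm}

\begin{pf}
Fix an isomorphism between the twists $q^*B$ and $p^*\tau\cdot(-1)^w$. Then $p_!q^*$ is defined over every open subset of $X/G$. It is an isomorphism over open sets disjoint from $L$. Choose a tubular neighborhood of $L$ and a finite good cover of $L$. By the Mayer-Vietoris sequence, it remains to treat the part of the tubular neighborhood over a contractible open subset of $L$.

We may therefore take $X=\C^2$ and $G=\{\pm1\}$. Both twists are now trivial, and the odd K-groups vanish. The map becomes
$$K^0(\mathbf{P}^1)\rightarrow R(\Z_2),\qquad \xi\mapsto p_!(q^*\xi\otimes\Lambda),$$
for some equivariant line bundle $\Lambda$ on the blow-up of $\C^2$. Every such $\Lambda$ is $q^*\mathcal{O}(j)$ or $q^*\mathcal{O}(j)\otimes\chi$. Multiplication by $\mathcal{O}(j)$ on the source and by $\chi$ on the target are automorphisms. Hence we may assume that $\Lambda$ is trivial.

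What is left is the classical McKay correspondence \cite{GV}, and we check it directly. The virtual representation $p_!q^*\mathcal{O}(j)$ has dimension $1$. Let $\eta$ be the positive generator of $H^2(\mathbf{P}^1)$. By the localization formula, the trace of $-1$ on this representation is
$$4\int_{\mathbf{P}^1}\frac{e^{j\eta}(1+\eta)}{1+e^{\eta}}=2j+1.$$
So the basis $\mathcal{O},\mathcal{O}(-1)$ is sent to the basis $1,\chi$.
\end{pf}

\begin{rem}
The class $w$ is nonzero on each exceptional sphere. Hence $B$ has holonomy $-1$ on these spheres. This is the value of the B-field at an orbifold point found by Aspinwall \cite{As}.
\end{rem}

\section{Computation}

In this section $M=M_\e$, and $m,n$ are given by (\ref{E:mn}). We first count the torsion classes of $M$, and then find cycles representing them. These two steps determine the twisted K-groups.

\subsection{Cohomology modulo 2}

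All cohomology in this subsection has coefficients in $\F$. We have $H^i_\Gamma(T,T\setminus F)=H^{i-4}_\Gamma(F)$. The map $H^0_\Gamma(F)\rightarrow R^4$ is injective, because the Thom class of a component restricts to $t^4$ over a point of that component, and to zero on the other components. Hence $H^i(M^\circ)=R^i$ for $i\leq3$.Consider the Gysin sequence
\begin{equation}\label{E:gysin}
R^{i-1}\stackrel{\res}{\longrightarrow}H^{i-2}(E)\rightarrow H^i(M)\rightarrow R^i\stackrel{\res}{\longrightarrow}H^{i-1}(E),\qquad i\leq3.
\end{equation}
The map $\res$ restricts a class to the boundary of a tubular neighborhood of $E$ and integrates over the circle. The normal bundle of $\widehat F$ descends to a plane bundle $N$ on $E$, where over $L_v$ we use the action of $\alpha\beta$. The boundary is the real projectivization of $N$, and $t$ is its tautological class. Thus
$$t^2=zt+w_2(N),\qquad \res(y)=y_1+zy_2+(z^2+w_2(N))y_3.$$
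The class $w_2(N)$ is nonzero on the fibers of $E\rightarrow L$. By the Leray-Hirsch theorem,
\begin{equation}\label{E:res}
\res(y)=0\quad\Longleftrightarrow\quad y_3=0\ \mbox{ and }\ y_1=zy_2\ \mbox{ on all of $L$.}
\end{equation}

\begin{prop}\label{P:mod2}
We have $\dim H^2(M)=b_2+m$ and $\dim H^3(M)=b_3+m+n$.
\end{prop}

\begin{pf}
Let $\kappa_i$ be the dimension of the kernel of $\res$ on $R^i$. In degree $1$, the $\alpha$-tori detect the coefficients of $a,u_4,u_5$, the $\beta$-tori detect those of $b,u_2,u_3$, and then the $L_v$ detect those of $c,u_1$. So $\kappa_1=0$.

In degree $2$, the kernel consists of the $y\in W$ with $g=\e f$. This equation says that
\begin{equation}\label{E:fg}
g=0\ \mbox{ off $S$},\qquad f+g=0\ \mbox{ on $S$}.
\end{equation}
By Lemma \ref{L:two}, the pair $(f+g,g)$ ranges over $\A\times\A_1$. Hence
$$\kappa_2=4+(4-r(S))+(3-r_1(\F^3\setminus S))=8-k+m.$$

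In degree $3$, condition (\ref{E:res}) on the $\alpha$-tori says that the coefficients of
$$a^3,\quad u_4a^2,\quad u_5a^2,\quad u_{45}a,\quad\mbox{and}\quad u_{ij}a,\ u_{ij4},\ u_{ij5}\quad(1\leq i<j\leq3)$$
vanish. The condition on the $\beta$-tori is obtained by the symmetry $a\leftrightarrow b$, $u_2\leftrightarrow u_4$, $u_3\leftrightarrow u_5$. There remain $42$ monomials. We sort them according to which of $u_2,u_4$ they contain. The conditions on the $L_v$ apply to the four groups separately.

(i) The monomials containing both are $u_{24}a,u_{24}b,u_{24}c$. Only the last has a residue. This group contributes $2$ to $\kappa_3$.

(ii) There are $19$ monomials containing neither. They restrict to combinations of $t^3$ and $st^2$, so $y_1=zy_2=0$ automatically. Those with $y_3\neq0$ are $c^3$, $u_ic^2$, $u_{ij}c$ with $i,j\in\{1,3,5\}$. They give the seven independent functions $1,v_i,v_iv_j$. This group contributes $12$.

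(iii) The monomials containing $u_2$ but not $u_4$ are $u_2$ times one of
$$a^2,\quad c^2,\quad ac,\quad u_1b,\quad u_1c,\quad u_3c,\quad u_5a,\quad u_5b,\quad u_5c,\quad u_{13}.$$
A combination of them restricts to $u_2(ft^2+gst)$. In the same order, the pairs $(f+g,g)$ are
\begin{gather*}
(0,0),\quad(1,0),\quad(1,1),\quad(v_1,v_1),\quad(v_1,0),\\
(0,v_3),\quad(v_5,v_5),\quad(v_5,v_5),\quad(0,v_5),\quad(0,v_1v_3).
\end{gather*}
They span $\A_3\times(\A+\langle v_1v_3\rangle)$, with two relations. The second factor is the orthogonal complement of $\A_5$ for the pairing $\sum_vg(v)g'(v)$. So its elements vanishing off $S$ form a space of dimension $k-r_5(S)$. Condition (\ref{E:res}) is again (\ref{E:fg}). This group therefore contributes
$$2+(3-r_3(S))+(k-r_5(S)).$$

(iv) By symmetry, the monomials containing $u_4$ but not $u_2$ contribute the same number.

Adding up, we get $\kappa_3=12+2k+n$. Since $H^0(E)$ and $H^1(E)$ have dimensions $16$ and $48$, the sequence (\ref{E:gysin}) gives
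\begin{align*}
\dim H^2(M)&=(16-8)+\kappa_2=16-k+m,\\
\dim H^3(M)&=(48-29+\kappa_2)+\kappa_3=39+k+m+n,
\end{align*}
as claimed.
\end{pf}

\subsection{Torsion cycles}

For a set $I$ of indices, let $T_I$ be the corresponding coordinate torus and $\theta_I$ its fundamental class. The coordinates $(x_6,x_7)$ define a map from $M$ to $D=T_{67}/\Gamma$. The space $D$ is a closed disc, whose boundary is $x_7=\frac14$. It has two special interior points, fixed by $\alpha$ and by $\beta$. Away from these points and the boundary, $M\rightarrow D$ is a bundle with fiber $T^5=T_{12345}$.

The preimage of a disc around the first special point is $Y_\alpha=T_{123}\times Z$. Here $Z$ is the resolution of $(T_{45}\times\mbox{disc})/\pm1$, a neighborhood of an elliptic fiber of type $I_0^*$. It retracts onto a tree of five spheres, and the fiber class $\theta_{45}$ is primitive in $H_2(Z;\Z)$. The second special point gives a similar piece $Y_\beta$.

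Let $P$ be the resolution of $(T_{135}\times[\frac18,\frac38])/\gamma$, where the interval has coordinate $x_7$. Put $Y_\gamma=P\times T_{24}$. The preimage of a collar of $\partial D$ is the mapping torus of the diffeomorphism $\varphi$ of $Y_\gamma$ induced by $\alpha\beta$.

The $4$-manifold $P$ has boundary $T_{135}$. It is simply connected, because $\Z^3\rtimes\Z_2$ is generated by elements with fixed points. By Lefschetz duality, its homology is free and lies in degrees $0$ and $2$. Moreover, $H_2(\partial P)\rightarrow H_2(P)$ is injective over every field, so it is split injective over $\Z$. A basis of $H_2(P;\Q)$ consists of $\theta_{13},\theta_{15},\theta_{35}$ and the eight exceptional classes $e_v$.

\begin{lem}\label{L:cycles}
Every torsion class of $H_*(M;\Z)$ comes from $H_*(Y_\gamma;\Z)$.
\end{lem}

\begin{pf}
Let $U\subset M$ be the image of the region $\frac18<x_7<\frac38$, $0<x_6<\frac14$. It is the product of the interior of $Y_\gamma$ with an interval. The complement $M'=M\setminus U$ lies over a disc which contains the two special points and meets $\partial D$ in one arc. Hence $M'$ is homotopy equivalent to the union, along $T^5$, of the mapping cylinders of $T^5\rightarrow Y_\alpha,Y_\beta,Y_\gamma$.

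The three pieces have free homology. Over any field, the kernel of each of the three maps from $H_*(T^5)$ is spanned by a set of classes $\theta_I$, and this set does not depend on the field. By the Mayer-Vietoris sequence, the Betti numbers of $M'$ do not depend on the field either. So $H^*(M';\Z)$ is free.

Consequently, every torsion class of $H^j(M;\Z)$ comes from $H^j(M,M';\Z)=H^j_c(U;\Z)$. The lemma follows by Poincar\'e duality.
\end{pf}

\begin{thm}\label{T:torsion}
We have
$$\Tors H^3(M;\Z)\cong\Tors H^5(M;\Z)\cong\Z_2^m,\qquad \Tors H^4(M;\Z)\cong\Z_2^n.$$
The other cohomology groups are free. If $h\in H^3(M;\F)$ is the reduction of a torsion class, then $hy=0$ for every $y\in H^2(M;\F)$.
\end{thm}

\begin{pf}
We first show that the torsion in $H_3(M;\Z)$ and $H_4(M;\Z)$ is killed by $2$. Represent such a class by $\xi\in H_*(Y_\gamma;\Z)$. In $M$, the class $2\xi$ has the same image as the $\varphi$-invariant class $\xi'=\xi+\varphi_*\xi$.

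The map $\varphi$ reverses $x_2,x_3,x_4,x_5$, and it sends $e_v$ to $(-1)^{\e(v)}e_v$. So the invariant rational classes of degrees $3$ and $4$ are spanned by $\theta_{125}$, $\theta_{134}$ and
$$\theta_{123},\quad\theta_{145},\quad\theta_{2345},\quad e_v\times\theta_2,\ e_v\times\theta_4\ (v\in S),\quad e_v\times\theta_{24}\ (v\notin S).$$
The classes $\theta_{125}$ and $\theta_{134}$ vanish in $H_3(M;\Z)$, because they vanish in $Y_\alpha$. The displayed classes are independent in $H_*(M;\Q)$ by (\ref{E:rational}). Since $\xi'$ is torsion in $M$, it is a rational combination of $\theta_{125}$ and $\theta_{134}$. These two classes span a direct summand of $H_3(Y_\gamma;\Z)$, so the combination is integral. Hence $2\xi$ vanishes in $M$.

The description of the torsion now follows from Proposition \ref{P:mod2}, the universal coefficient theorem and Poincar\'e duality, since $M$ is simply connected.

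By Lemma \ref{L:cycles}, the class $h$ is dual to $\lambda\times\theta_{24}$ for some $\lambda\in H_2(P)$. Let $y,y'\in H^2(M;\F)$. As $H^1(P;\F)=0$, we have
$$\langle hyy',[M]\rangle=y(\lambda)\,y'(\theta_{24})+y'(\lambda)\,y(\theta_{24}).$$
The number $y(\theta_{24})$ is the coefficient of $u_{24}$ in the restriction of $y$ to $M^\circ$. This restriction lies in $W$, so the coefficient is zero by the proof of Lemma \ref{L:two}. The same holds for $y'$. Hence $hy=0$ by duality.
\end{pf}

It is easy to list the values of $m$ and $n$. Let $\partial_1,\partial_3,\partial_5$ be the coordinate vectors of $\F^3$. If $Y$ is not empty, then $r(Y)-1$ is the dimension of its affine span. We have $r_i(Y)=r(Y)-1$ if this span is invariant under translation by $\partial_i$, and $r_i(Y)=r(Y)$ otherwise. Any three points of $\F^3$ are affinely independent. Four points are dependent exactly when they form a plane, and then the complement is a parallel plane. Substituting in (\ref{E:mn}), we obtain the following table.
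\begin{equation}\label{E:table}
\begin{array}{c|c|l}
k&(b_2,b_3)&\mbox{values of }(m,n)\\ \hline
0&(16,39)&(0,12)\\
1&(15,40)&(0,8)\\
2&(14,41)&(0,6),\ (0,4)\\
3&(13,42)&(0,4),\ (0,2),\ (0,0)\\
4&(12,43)&(0,0),\ (1,0),\ (1,2),\ (1,4),\ (2,0),\ (2,2)\\
5&(11,44)&(1,0),\ (2,0)\\
6&(10,45)&(3,0),\ (4,0)\\
7&(9,46)&(5,0)\\
8&(8,47)&(7,0)
\end{array}
\end{equation}

\begin{cor}
The manifolds $M_\e$ represent at least nineteen homotopy types.
\end{cor}

\subsection{Twisted K-groups}

The K-theory twisted by a flat gerbe on $M$ depends only on its Bockstein $H\in\Tors H^3(M;\Z)$, and every torsion class occurs.

\begin{thm}\label{T:K}
For every $\e$ and every torsion class $H\in H^3(M_\e;\Z)$,
$$K^0(M_\e,H)\cong\Z^{56}\oplus\Z_2^{\,n},\qquad
K^1(M_\e,H)\cong\begin{cases}\Z^{56}\oplus\Z_2^{\,2m}&\mbox{if }H=0,\\ \Z^{56}\oplus\Z_2^{\,2m-2}&\mbox{if }H\neq0.\end{cases}$$
\end{thm}

\begin{pf}
Write $K^*=K^*(M,H)$. Put $\delta=0$ if $H=0$, and $\delta=1$ otherwise. By Theorem \ref{T:torsion}, the reduction $h$ of $H$ is nonzero exactly when $\delta=1$.

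We use the twisted Atiyah-Hirzebruch spectral sequence \cite{AS}. Its first differential is $Sq^3_{\Z}-H$. As $H$ is torsion, all differentials vanish rationally. So $K^0$ and $K^1$ have rank $56$, and no differential hits $H^7(M;\Z)=\Z$.

Since $H^1=H^6=0$, the group $H^4(M;\Z)$ survives as a subgroup of $K^0$. The quotient is an extension of subgroups of $H^0$ and $H^2$, so it is free. Thus $\Tors K^0\cong\Z_2^n$.

Let $o\in K^1$ generate the subgroup $H^7(M;\Z)$. The group $K^1/\Z o$ is an extension of $H^3/\langle H\rangle$ by the quotient of $H^5$ by a finite subgroup. Therefore
\begin{equation}\label{E:bound}
|\Tors(K^1/\Z o)|\leq2^{2m-\delta}.
\end{equation}

To solve the extension problem we pass to coefficients in $\Z_2$. In the untwisted spectral sequence the first differential is $Q_1=Sq^3+Sq^2Sq^1$. Pairing that spectral sequence with the twisted integral one shows that the twisted differential is $d_3=Q_1+h$. It can be nonzero only on $H^0$, $H^2$ and $H^4$.

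On $H^0$ it has rank $\delta$. Since $M$ is spin, $Sq^1$ and $Sq^2$ vanish as maps into $H^7$. So on $H^4$ the differential is multiplication by $h$, which also has rank $\delta$.

For $y\in H^2(M;\F)$, the class $h'=Sq^1y$ is the reduction of a torsion class. By Theorem \ref{T:torsion} we have $d_3y=Sq^2h'$. For $y'\in H^2(M;\F)$, the same theorem gives $h'y'=0$. Since $Sq^1h'=0$, the Cartan formula yields
$$(Sq^2h')\,y'=Sq^2(h'y')+h'y'^2=0.$$
Hence $d_3$ vanishes on $H^2$.

Every higher differential starts in $H^0$ or ends in $H^7$. If $\delta=1$, these groups have already disappeared. If $\delta=0$, they survive: the first because of the trivial line bundle, and the second because $M$ is K-orientable.

The total dimension of $H^*(M;\F)$ is $112+2(2m+n)$. So $E_\infty$ has total dimension $112+2(2m+n-2\delta)$. By the Bockstein sequence, this number is the rank of $K^0\oplus K^1$ plus twice the number of its cyclic summands of even order. It follows that $K^1$ has exactly $2m-2\delta$ such summands.

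It remains to show that $|\Tors K^1|\leq2^{2m-2\delta}$. The group $\Tors K^1$ embeds in $\Tors(K^1/\Z o)$, so for $\delta=0$ this follows from (\ref{E:bound}). For $\delta=1$, the group $H^7(M;\F)$ is killed by $d_3$. Hence $o=2o'$ for some $o'\in K^1$. The class of $o'$ in $K^1/\Z o$ is torsion and does not come from $\Tors K^1$. So the embedding has index at least $2$, and (\ref{E:bound}) applies again.
\end{pf}

\subsection{Comparison with the orbifold}

We say that a $\Z_2$-graded group has {\em type} $(i,j)$ if its even part is $\Z^{56}\oplus\Z_2^i$ and its odd part is $\Z^{56}\oplus\Z_2^j$.

\begin{cor}\label{C:orbifold}
The groups $K^*_\Gamma(T,\tau_\e)$ have the following types.
$$\begin{array}{l|c}
\e&\mbox{type}\\ \hline
0&(12,0)\\
1&(0,12)\\
v_3,\ \ v_5,\ \ 1+v_3,\ \ 1+v_5&(2,2)\\
v_3+v_5,\ \ 1+v_3+v_5&(0,2)
\end{array}$$
\end{cor}

\begin{pf}
By Theorem \ref{T:mckay}, we have $K^*_\Gamma(T,\tau_\e)\cong K^*(M_\e,H)$, where $H$ restricts on $M^\circ$ to the Bockstein of $\tau_\e$. Since $F$ has codimension $4$, we have $H^2(M^\circ;U(1))=H^2_\Gamma(T;U(1))$ and $H^2(M^\circ;\R)=0$. So this Bockstein is nonzero when $\e\neq0$. In the four rows, $(m,n)$ equals $(0,12)$, $(7,0)$, $(2,2)$ and $(2,0)$. Now apply Theorem \ref{T:K}.
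\end{pf}

In particular, the six gerbes with $k=4$ found above are distinguished from the untwisted orbifold by their K-theory. We can now answer the question of the introduction. Below, $H$ always denotes a torsion class.

\begin{thm}\label{T:main}
\mbox{}
\begin{enumerate}
\item Given $\e$, there exist $H$ and a discrete torsion $\tau$, possibly trivial, such that $K^*(M_\e,H)\cong K^*_\Gamma(T,\tau)$ as abelian groups if and only if $\e$ is constant.
\item Given $k$, there exist $\e$ with $|S|=k$, a class $H$ and a flat gerbe $\tau$ such that $K^*(M_\e,H)\cong K^*_\Gamma(T,\tau)$ as graded groups, up to exchange of parity, if and only if $k\in\{0,3,4,5,8\}$.
\item For every $\e$ with $|S|=k\leq3$, there exist a function $\e'$ supported on $8-k$ points and a class $H$ such that $K^*(M_\e)\cong K^{*+1}(M_{\e'},H)$.
\end{enumerate}
\end{thm}

\begin{pf}
In (1) and (2), equality of ranks forces $\tau$ to be one of the eight gerbes of Proposition \ref{P:gerbes}. Their types are given by Corollary \ref{C:orbifold}. By Theorem \ref{T:K}, the type of $K^*(M_\e,H)$ is $(n,2m)$ or, if $H\neq0$, it is $(n,2m-2)$.

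For the two discrete torsions among the eight gerbes, the torsion of the K-theory has order $2^{12}$. Table (\ref{E:table}) shows that $n+2m\leq10$ for $1\leq k\leq7$. Conversely, both constant functions occur by Theorem \ref{T:mckay}. This proves (1).

For $k\neq0,4,8$, the table gives the following types.
$$\begin{array}{c|l||c|l}
k&\mbox{types}&k&\mbox{types}\\ \hline
1&(8,0)&7&(0,8),\ (0,10)\\
2&(4,0),\ (6,0)&6&(0,4),\ (0,6),\ (0,8)\\
3&(0,0),\ (2,0),\ (4,0)&5&(0,0),\ (0,2),\ (0,4)
\end{array}$$
Up to exchange of parity, a type from Corollary \ref{C:orbifold} appears exactly for $k=3$ and $k=5$. The values $k=0,4,8$ occur by Theorem \ref{T:mckay}. This proves (2).

Statement (3) follows by comparing the two sides of each row. For $k=0$ we use the types $(12,0)$ and $(0,12)$.
\end{pf}

\end{document}
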